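\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{known}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\w}{\omega}\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal R}\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}
\newcommand{\MS}{\mathcal M_S}\newcommand{\kS}{\mathfrak S}
\newcommand{\bO}{\mathbf\Omega}\newcommand{\one}{\mathbf 1}
\newcommand{\Hq}{H_{\rm quen}}\newcommand{\Iq}{I_{\rm quen}}

\begin{document}
\title{Identification of the process-level quenched rate function\\ of random walk in random environment}
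\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The level 3 quenched rate function of a random walk in an ergodic environment on $\Z^d$ is known as the lower semicontinuous regularization of an entropy restricted to absolutely continuous measures. For uniformly elliptic walks we prove that at every measure it is either that entropy or infinite. We give a necessary and sufficient condition for finiteness, for i.i.d.\ and mixing environments when $d\ge2$ and for all ergodic environments when $d=1$. In the mixing case, an ergodic measure with nonzero velocity has an environment density on the cube of radius $L$ that is either $O(L^{d-1})$ or at least exponential in $L$, and its rate is finite exactly in the first case. The results determine the zeros of the rate function and show that it is not affine.
\end{abstract}

\section{Introduction}

We begin with the model. Let $\{T_x:x\in\Z^d\}$ be an action of $\Z^d$ by homeomorphisms on a compact metric space $\Omega$, and let $\P$ be an invariant and ergodic Borel probability measure. Fix a finite set $\cR\subset\Z^d$ of steps and continuous functions $\pi_{0,z}:\Omega\to[0,1]$, $z\in\cR$, that sum to one. The random walk in the environment $\w$ (RWRE) is the Markov chain $(X_n)$ with $X_0=0$ that jumps from $x$ to $x+z$ with probability $\pi_{0,z}(T_x\w)$. Its law $P_0^\w$ is the \emph{quenched} law, and its steps are $Z_k=X_k-X_{k-1}$. In the canonical i.i.d.\ case, $\w=(\w_x)_{x\in\Z^d}$ is a field of independent, identically distributed probability vectors on $\cR$, and $\pi_{0,z}(\w)=\w_0(z)$.

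We study the large deviation principle (LDP) for the \emph{empirical process}
\[
R_n=n^{-1}\sum_{k=0}^{n-1}\delta_{(T_{X_k}\w,\;Z_{k+1},Z_{k+2},\dots)},
\]
a random probability measure on $\bO=\Omega\times\cR^\N$. This is level 3 of the theory. Level 2 retains only one step of the future, and level 1 only the velocity $X_n/n$.

Quenched LDPs at level 1 were proved by Greven and den Hollander \cite{GdH} and Comets, Gantert and Zeitouni \cite{CGZ} for $d=1$, and by Zerner \cite{Zer} and Varadhan \cite{Var} in higher dimensions. The homogenization method of Kosygina, Rezakhanlou and Varadhan \cite{KRV} then led to the variational formula of Rosenbluth \cite{Ros}, the level 2 LDP of Yilmaz \cite{Y09}, and the level 3 LDP of Rassoul-Agha and Sepp\"al\"ainen \cite{RS}. The last of these was extended to random potentials in \cite{RSY13}.

At levels 2 and 3 the rate function has remained implicit. One takes a relative entropy, sets it to infinity unless the environment marginal is absolutely continuous with respect to $\P$, and passes to the lower semicontinuous regularization. The formula does not reveal the rate of a given singular measure. Examples in \cite{RS} show that this rate can equal the entropy and can exceed it, and the existence of singular zeros is left undecided there. For dynamic environments, Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite{RSY17} showed that the same construction can exclude the minimizers of the averaged problem. Minimizers of the quenched problem were described in \cite{Y09,Y11} in regimes where they are absolutely continuous. A similarly implicit set of measures appears in Bates's variational formula for first-passage percolation \cite{Bat}. In the different setting of words cut from a random letter sequence, an explicit quenched process-level rate was obtained by Birkner, Greven and den Hollander \cite{BGdH}.

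This paper computes the regularization for uniformly elliptic walks. In every ergodic environment it is either the entropy or infinite. In a mixing environment, finiteness is decided by the growth in $L$ of the density of the environment marginal on the cube of radius $L$. Where that growth is subexponential, the walk can realize the measure while it travels. The rest of the measure has to be realized inside a rare finite region, and this is possible exactly when the rest has mean velocity zero.

Several of the tools are borrowed. The separation of a path into loops and a forward part is in the spirit of \cite{CGZ,Var}. The count of bad cubes is a lattice animal argument as in \cite{CGGK}. Lemma \ref{loop} extends the singular example of \cite[Section 2]{RS} from a fixed point to a closed loop. The function $\sigma$ of Appendix \ref{appB} is a discrete form of Ma\~n\'e's action potential.

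Throughout, $|\cdot|$ is the $\ell^\infty$ norm on $\R^d$, $|\cdot|_1$ is the $\ell^1$ norm, and $\|f\|$ is the supremum norm. We write $\mu(f)$ or $E^\mu[f]$ for integrals and $H(\cdot\,|\,\cdot)$ for relative entropy. Spaces of probability measures carry the weak topology. Standard facts about large deviations can be found in \cite{DZ}.

\section{Main results}

The following two hypotheses are always in force.
\begin{gather}
\text{Every point of $\Z^d$ is a finite sum of elements of $\cR$, and $\P$ has support $\Omega$.}\label{steps}\\
\text{There is $\kappa>0$ such that $\pi_{0,z}(\w)\ge\kappa$ for all $z\in\cR$ and $\w\in\Omega$.}\label{ell}
\end{gather}
The support condition is only a normalization: $\Omega$ can be replaced by the support of $\P$, and measures that charge its complement have infinite rate.

A point of $\bO$ is written $(\w,z)$ with $z=(z_1,z_2,\dots)$. We put $x_n=z_1+\dots+z_n$ and $z_{1,n}=(z_1,\dots,z_n)$. The shift is $S(\w,z)=(T_{z_1}\w,z_2,z_3,\dots)$, and $\MS$ is the set of $S$-invariant probability measures on $\bO$. For $\mu\in\MS$ let $\mu_0$ be its marginal on $\Omega$. The limit
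\[
V=\lim_{n\to\infty}x_n/n
\]
exists $\mu$-a.s., and its mean $v(\mu)=E^\mu[V]=E^\mu[z_1]$ is the \emph{velocity} of $\mu$. Define
\[
h_n(\mu)=\int H\big(\mu\{z_{1,n}\in\cdot\,|\,\w\}\,\big|\,P_0^\w\{Z_{1,n}\in\cdot\}\big)\,\mu_0(d\w).
\]
By Lemma 2.2 of \cite{RS} and its proof, the increments of $n\mapsto h_n(\mu)$ are nondecreasing. Thus
\begin{equation}\label{hdef}
h(\mu)=\lim_{n\to\infty}h_n(\mu)/n=\sup_n h_n(\mu)/n
\end{equation}
exists, and it is the entropy used in that paper. It is lower semicontinuous on $\MS$, because each $h_n$ is a relative entropy between two measures that depend continuously on $\mu$. By \eqref{ell}, $0\le h\le\log(1/\kappa)$. Our starting point is the following result.

\begin{known}[{\cite[Theorem 2.1]{RS}}]
For $\P$-a.e.\ $\w$ the laws $P_0^\w\{R_n\in\cdot\}$ satisfy the LDP. The rate function $\Hq$ is the lower semicontinuous regularization of the convex function that equals $h$ on $\{\mu\in\MS:\mu_0\ll\P\}$ and $\infty$ elsewhere.
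\end{known}

Call the elements of
\[
\cA=\text{the closure of }\{\mu\in\MS:\mu_0\ll\P\}
\]
\emph{accessible}. The set $\cA$ is nonempty, compact and convex, and it does not depend on $\pi$. Since $h$ is bounded, $\Hq$ is finite exactly on $\cA$.

\begin{theorem}\label{dich}
For every ergodic $\P$,
\[
\Hq(\mu)=\begin{cases}h(\mu)&\text{if }\mu\in\cA,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

Let $\Iq$ be the level 1 quenched rate function. The contraction principle now gives
\begin{equation}\label{contr}
\Iq(\xi)=\min\{h(\mu):\mu\in\cA,\ v(\mu)=\xi\},\qquad\xi\in\operatorname{conv}\cR .
\end{equation}
The minimizers describe how the walk achieves the velocity $\xi$. All of them, singular or not, are Gibbs measures for the quenched walk.

\begin{corollary}\label{gibbs}
If $\mu$ attains the minimum in \eqref{contr}, then for every $n$, $\mu$-almost surely,
\[
\mu\{z_{1,n}\in\cdot\,|\,\w,x_n\}=P_0^\w\{Z_{1,n}\in\cdot\,|\,X_n=x_n\}.
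\]
\end{corollary}

It remains to describe $\cA$. For the next two theorems, $\Omega$ is a closed shift-invariant subset of $\Sigma^{\Z^d}$, where $\Sigma$ is a compact metric space, and $(T_x\w)_y=\w_{x+y}$. Put $\kS_L=\sigma\{\w_x:|x|\le L\}$. We use two further hypotheses.

\smallskip\noindent
\textbf{(D)} \emph{Decoupling.} There are positive constants $C_1,\alpha,K_0$ such that, for all $K\ge K_0$, all $B\in\kS_K$, and all points $y_1,\dots,y_k$ at mutual distances at least $4K$,
\[
\P\{T_{y_i}\w\in B\text{ for all }i\le k\}\le\big(C_1\P(B)^\alpha\big)^k .
\]

\noindent
\textbf{(G)} \emph{Gluing.} There is $r_0$ such that, for all $\w^1,\w^2\in\Omega$ and all finite sets $U_1,U_2\subset\Z^d$ at distance more than $r_0$, some $\w\in\Omega$ agrees with $\w^1$ on $U_1$ and with $\w^2$ on $U_2$.

\smallskip
Both hold for i.i.d.\ fields, and more generally for fields with a finite range of dependence. They also hold for a field with support $\Sigma^{\Z^d}$ if, for large $K$, conditioning on $\{\w_x:|x|\ge3K\}$ raises probabilities in $\kS_K$ by at most a bounded factor.

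For $\mu\in\MS$ let $D_L$ be the Radon--Nikodym derivative of $\mu_0$ with respect to $\P$ on $\kS_L$. It is set to $\infty$ on a $\P$-null event of $\kS_L$ that carries the singular part. Define the \emph{free set} of $\mu$ by
\[
\cF_\mu=\Big\{\w:\ \varliminf_{L\to\infty}L^{-1}\log D_L(\w)\le0\Big\}.
\]
Our main theorem is the following.

\begin{theorem}\label{main}
Let $d\ge2$ and assume {\rm(D)} and {\rm(G)}. For $\mu\in\MS$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\Hq(\mu)<\infty$.
\item[\rm(b)] $\theta\cdot v(\mu)\le E^\mu\big[(\theta\cdot V)^+;\ \w\in\cF_\mu\big]$ for all $\theta\in\R^d$.
\item[\rm(c)] $E^\mu[\varphi V]=v(\mu)$ for some measurable $\varphi:\bO\to[0,1]$ that vanishes when $\w\notin\cF_\mu$.
\end{itemize}
When they hold, $\Hq(\mu)=h(\mu)$.
\end{theorem}

In words, the rate is finite if and only if the whole velocity of $\mu$ can be supplied by its free part. In particular, every $\mu\in\MS$ with $v(\mu)=0$ has rate $h(\mu)$. For ergodic measures there is a sharper statement, valid in every dimension.

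\begin{theorem}\label{gap}
Let $d\ge1$ and let $\mu\in\MS$ be ergodic. If $v(\mu)=0$, then $\Hq(\mu)=h(\mu)$ for every ergodic $\P$. If $v(\mu)\ne0$ and {\rm(D)} holds, then exactly one of the following occurs.
\begin{itemize}
\item[\rm(i)] $\Hq(\mu)=h(\mu)$ and\/ $\displaystyle\lim_{t\to\infty}\varlimsup_{L\to\infty}\mu_0\{D_L>tL^{d-1}\}=0$.
\item[\rm(ii)] $\Hq(\mu)=\infty$ and\/ $\displaystyle\varliminf_{L\to\infty}L^{-1}\log D_L>0$ $\mu_0$-almost surely.
\end{itemize}
\end{theorem}

Thus the condition $\mu_0\ll\P$ in Theorem A, which says that $D_L$ stays bounded in probability, is replaced by $D_L=O(L^{d-1})$. No growth between this polynomial rate and an exponential one is possible. The gap is reminiscent of the equivalence of strong and very strong disorder for directed polymers \cite{JL}.

On the line, no mixing is needed. For a bounded measurable $g$ on $\Omega$ put
\[
\hat g(\w,y)=\sum_{k=0}^{y-1}g(T_k\w)\quad(y\ge0),\qquad
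\hat g(\w,y)=-\sum_{k=y}^{-1}g(T_k\w)\quad(y<0).
\]
The \emph{current} of $\mu\in\MS$ is the signed measure on $\Omega$ given by $J_\mu(g)=E^\mu[\hat g(\w,z_1)]$. It records the environments at the bonds that the walk crosses, with the sign of the crossing.

\begin{theorem}\label{line}
Let $d=1$, let $\P$ be any ergodic measure, and let $\mu\in\MS$. Then $\Hq(\mu)=h(\mu)$ if $J_\mu=v(\mu)\P$, and $\Hq(\mu)=\infty$ otherwise.
\end{theorem}

\begin{remark}
We have $h(\mu)=0$ if and only if $\mu(d\w,dz)=\mu_0(d\w)P_0^\w(dz)$. Such a $\mu$ lies in $\MS$ exactly when $\mu_0$ is stationary for the environment chain $(T_{X_n}\w)$. So the zeros of $\Hq$ are the stationary laws of that chain which pass the test of Theorem \ref{main} or Theorem \ref{line}. In these settings this answers the question left open in \cite[Remark 2.3]{RS}.
\end{remark}

\begin{remark}
Since $\cA$ does not involve $\pi$, one set of measures governs all uniformly elliptic walks and all continuous potentials on the same environment. It also governs the zero-temperature problem; see Lemma \ref{paths}.
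\end{remark}

\begin{remark}
Three questions are not settled here. We do not show that the minimizer in \eqref{contr} is unique. We give no explicit description of $\cA$ for a general ergodic $\P$ when $d\ge2$. Finally, our proofs use \eqref{ell}, whereas \cite{RS} assumes only more than $d$ moments of $\log\pi_{0,z}$.
\end{remark}

We end the section with three examples in the canonical i.i.d.\ case. The law $\rho$ of $\w_0$ is assumed not to be a point mass, and $\Sigma$ is its support.

\smallskip
\emph{Singular zeros.} For $a\in\Sigma$ let $\bar a$ be the environment equal to $a$ everywhere. Let $\nu_a\in\MS$ be the law under which $\w=\bar a$ and the steps are i.i.d.\ with law $a$. Any mixture $\mu=\int\nu_a\,\chi(da)$ has $h(\mu)=0$. The event that $\w$ is constant on the cube of radius $L$ has $\P$-probability at most $e^{-cL^d}$ and $\mu_0$-probability one. Therefore $\mu_0(\cF_\mu)=0$, by the Borel--Cantelli lemma. For $d\ge2$, Theorem \ref{main} gives $\Hq(\mu)=0$ if $\int\sum_zz\,a(z)\,\chi(da)=0$, and $\Hq(\mu)=\infty$ otherwise. So singular zeros exist whenever the origin lies in the convex hull of the possible local drifts. For a single $\nu_a$ with nonzero drift, the rate is infinite. This sharpens the first example of \cite{RS}.

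\smallskip
\emph{Failure of affinity.} For $u\in\cR\setminus\{0\}$ let $\mu^u$ be the point mass at $(\bar a,u,u,\dots)$. Its rate is infinite, by Theorem \ref{gap}. By \eqref{steps} some convex combination of the measures $\mu^u$ has velocity zero, and for $d=1$ its current vanishes too. That combination has finite rate. Hence $\Hq$ is not affine, in any dimension. The affinity observed in \cite[Remark 2.1]{RS} is a property of the entropy that does not survive the regularization.

\smallskip
\emph{A singular ballistic measure of finite rate.} Let $d\ge2$. Choose linearly independent steps $u,u'\in\cR$ and a set $\Gamma\subset\Sigma$ with $p=\rho(\Gamma)\in(0,1)$. Sample a two-sided path through the origin with i.i.d.\ steps, equal to $u$ with probability $p$ and to $u'$ otherwise. Given the path, sample the $\w_x$ independently. Use $\rho(\cdot\,|\,\Gamma)$ at sites where the path takes the step $u$, use $\rho(\cdot\,|\,\Gamma^c)$ where it takes $u'$, and use $\rho$ off the path. Let $\mu\in\MS$ be the joint law of $\w$ and the future steps. Its velocity is nonzero.

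Let $W_n(\w)\le n+1$ count the sites from which the rule ``take $u$ on $\Gamma$ and $u'$ off $\Gamma$'' leads to the origin in $n$ steps. Summing over paths gives $D_L=\E[W_n\,|\,\kS_L]$ once $n\ge CL$. So $D_L=O(L)$, and $\Hq(\mu)=h(\mu)=-E^\mu[\log\pi_{0,z_1}]$. The sites counted by $W_n$ form an interval, and under $\P$ its length is a lazy symmetric walk absorbed at zero. Thus $W_n=0$ eventually $\P$-a.s., while $W_n\ge1$ for all $n$ $\mu_0$-a.s. Hence $\mu_0\perp\P$.

\section{Paths, loops and the plan of the proofs}

Theorem \ref{dich}, Corollary \ref{gibbs} and Theorem \ref{line} use only \eqref{steps} and \eqref{ell}. Hypothesis (D) enters through Lemma \ref{animal} alone. Hypothesis (G) and the restriction $d\ge2$ enter through Lemma \ref{glue} alone.

The LDP itself is already known, so our task is to locate $\cA$ and to evaluate $\Hq$ on it. Section \ref{lower} concerns the large deviation lower bound: it shows that rates are no larger than claimed. Section \ref{upper} concerns the upper bound: it shows that the other measures are not accessible. The theorems are assembled in Section \ref{final}, except for Theorem \ref{line}, which is proved in Appendix \ref{appB}.

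Let $R=\max_{u\in\cR}|u|$. By \eqref{steps} there is a constant $C_0$ such that every $y\in\Z^d$ is a sum of at most $C_0|y|$ steps. A \emph{test function} is a continuous $f$ on $\bO$ that depends only on $(\w,z_{1,\ell})$ for some $\ell$. When $\Omega\subset\Sigma^{\Z^d}$, we call it \emph{local} if its dependence on $\w$ is through $\{\w_x:|x|\le r\}$ for some $r$. Both classes are uniformly dense in $C(\bO)$. Put
\[
f_n=\sum_{k=0}^{n-1}f\circ S^k,\qquad \bar f=\lim_{n\to\infty}f_n/n,\qquad
G_n(\w)=\max_zf_n(\w,z),\qquad\Lambda_0(f)=\max_{\nu\in\cA}\nu(f).
\]
The limit $\bar f$ exists a.s.\ under every $\mu\in\MS$. If two step sequences share their first $n$ entries, the corresponding values of $f_n$ differ by at most $2\ell\|f\|$. By the separation theorem,
\begin{equation}\label{sep}
\mu\in\cA\quad\Longleftrightarrow\quad\mu(f)\le\Lambda_0(f)\text{ for all test functions }f,
\end{equation}
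and local test functions suffice when they are defined. Subtracting a constant, we may always take $\Lambda_0(f)=0$.

\begin{lemma}\label{paths}
For every test function $f$, $G_n/n\to\Lambda_0(f)$ $\P$-almost surely.
\end{lemma}

\begin{proof}
Note that $R_n(f)=f_n/n$ along the walk. The closed set $\{\nu:\nu(f)\ge\Lambda_0(f)+\e\}$ misses $\cA$. By Theorem A, its probability is smaller than $\kappa^{n+\ell}$ for large $n$. Every sequence of $n+\ell$ steps has probability at least $\kappa^{n+\ell}$, so none of them puts $R_n$ in this set. In the other direction, the open set $\{\nu:\nu(f)>\Lambda_0(f)-\e\}$ meets $\cA$, so it has positive probability for large $n$.
\end{proof}

The next bound holds in every environment, however atypical.

\begin{lemma}\label{loop}
Let $f$ be a test function with $\Lambda_0(f)=0$, and put $C_f=(C_0+2\ell)\|f\|$. Then
\[
f_n(\w,z)\le C_f(|x_n|+1)\qquad\text{for all $(\w,z)\in\bO$ and $n\ge0$.}
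\]
\end{lemma}

\begin{proof}
Let $n\ge1$. Append $p\le C_0|x_n|$ steps to $z_{1,n}$ to form a closed loop of length $m=n+p$, and repeat this loop periodically to get a sequence $\tilde z$. Then $S^m(\w',\tilde z)=(\w',\tilde z)$ for every $\w'$. If $U$ is a neighborhood of $\w$, then $\P(U)>0$, and the measure
\[
\frac1m\sum_{k=0}^{m-1}\int\delta_{S^k(\w',\tilde z)}\,\P(d\w'\,|\,U)
\]
is invariant with an absolutely continuous environment marginal. So it integrates $f$ to at most $0$. Shrinking $U$ to $\w$ gives $f_m(\w,\tilde z)\le0$. Hence $f_n(\w,z)\le(p+2\ell)\|f\|$.
\end{proof}

We next erase loops on a coarse scale. Fix $\e\in(0,1)$ and $K\in\N$, and put $b=\lceil\e K\rceil\le K$. Tile $\Z^d$ by the cubes $Q_u=bu+\{0,\dots,b-1\}^d$, $u\in\Z^d$. A path of $mK$ steps from the origin consists of $m$ \emph{blocks}, where block $j$ runs from $y_j=x_{jK}$ to $y_{j+1}$.

Let $j_1$ be the last $j\le m$ for which $y_j$ is in the same cube as $y_0$. If $j_i<m$, let $j_{i+1}$ be the last $j\le m$ for which $y_j$ is in the same cube as $y_{j_i+1}$. Stop when $j_{k+1}=m$. Call the blocks $j_1,\dots,j_k$ \emph{retained}. Call the $k+1$ possibly empty stretches before, between and after them \emph{gaps}. By construction,
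\begin{itemize}
\item the retained blocks start in distinct cubes;
\item each of the at most $m+1$ gaps starts and ends in one cube.
\end{itemize}
Given an event $B$, call $Q_u$ \emph{bad} if $T_{bu}\w\in B$. The following lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{animal}
Assume {\rm(D)}. For $\e\in(0,1)$ and $M\in\N$ there is $q=q(\e,M)>0$ with the following property. Let $K\ge K_0$, let $B\in\kS_{MK}$ satisfy $\P(B)\le q$, and let $m\ge1$. Then, with $\P$-probability at least $1-e^{-m}$, every path of $mK$ steps from the origin has at most $\e m$ retained blocks that start in bad cubes.
\end{lemma}

\section{Lower bound}\label{lower}

We first evaluate $\Hq$ on $\cA$. Varadhan's lemma and convex duality give
\begin{equation}\label{dual}
\Lambda(f):=\lim_{n\to\infty}n^{-1}\log E_0^\w[e^{nR_n(f)}]=\sup_\nu\{\nu(f)-\Hq(\nu)\},
\qquad \Hq(\mu)=\sup_f\{\mu(f)-\Lambda(f)\}.
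\end{equation}
The limit holds for $\P$-a.e.\ $\w$, and the last supremum may be taken over test functions.

\begin{proof}[Proof of Theorem \ref{dich}]
Since $h$ is lower semicontinuous, $\Hq\ge h$ on $\MS$. Fix $\mu\in\cA$ and a test function $f$. By \eqref{dual} it suffices to show that $\Lambda(f)\ge\mu(f)-h(\mu)$.

Let $K\ge\ell$. The function $F=f_{K-\ell+1}$ depends only on $(\w,z_{1,K})$, and $\|F-f_K\|\le(\ell-1)\|f\|$. For $y$ reachable in $K$ steps define
\[
g_K(\w,y)=\log E_0^\w\big[e^{F(\w,Z_{1,K})};\,X_K=y\big].
\]
By \eqref{ell} this is finite and continuous in $\w$. Take any $(\w,z)$ and force the walk to be at $x_{jK}$ at time $jK$ for $j\le m$. The Markov property gives
\[
\log E_0^\w[e^{mK\,R_{mK}(f)}]\ge\sum_{j=0}^{m-1}g_K\big(T_{x_{jK}}\w,\,x_{(j+1)K}-x_{jK}\big)-m(\ell-1)\|f\|.
\]
Integrate against a measure $\nu\in\MS$ with $\nu_0\ll\P$, divide by $m$, and let $m\to\infty$. Bounded convergence yields
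\begin{equation}\label{block}
K\Lambda(f)\ge E^\nu[g_K(\w,x_K)]-(\ell-1)\|f\|.
\end{equation}
The right side is continuous in $\nu$. Therefore \eqref{block} holds for all $\nu\in\cA$, and in particular for $\mu$.

Now apply Jensen's inequality to the sum that defines $g_K(\w,y)$, with weights given by the law $\mu\{z_{1,K}\in\cdot\,|\,\w,x_K=y\}$, and average over $(\w,y)$. This gives
\[
E^\mu[g_K(\w,x_K)]\ge\mu(F)-h_K(\mu)-s_K,
\]
where $s_K$ is the conditional Shannon entropy of $x_K$ given $\w$ under $\mu$. We have $s_K\le d\log(2RK+1)$, and $h_K(\mu)\le Kh(\mu)$ by \eqref{hdef}. Hence
\[
\Lambda(f)\ge\mu(f)-h(\mu)-\frac{2\ell\|f\|+d\log(2RK+1)}K .
\]
Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gibbs}]
Put
\[
\delta_K=E^\mu\Big[H\big(\mu\{z_{1,K}\in\cdot\,|\,\w,x_K\}\,\big|\,P_0^\w\{Z_{1,K}\in\cdot\,|\,X_K=x_K\}\big)\Big],\qquad
c_K=-E^\mu\big[\log P_0^\w\{X_K=x_K\}\big].
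\]
The chain rule gives $\delta_K+c_K=h_K(\mu)+s_K$. Apply \eqref{block} with $\nu=\mu$, $\ell=1$ and $f=\theta\cdot z_1$ to get $\theta\cdot\xi-\Lambda(f)\le c_K/K$. The supremum of the left side over $\theta$ is $\Iq(\xi)=h(\mu)$. So $c_K\ge Kh(\mu)\ge h_K(\mu)$, and consequently $\delta_K\le s_K\le d\log(2RK+1)$.

On the other hand, $\delta_{mK}\ge m\delta_K$. To see this, condition further on all of $x_K,\dots,x_{mK}$. By the chain rule this can only lower the expected relative entropy. The reference measure is now a product of $m$ bridge laws, so the relative entropy is at least the sum over the $m$ blocks. The $j$th bridge law depends only on $T_{x_{jK}}\w$ and $x_{(j+1)K}-x_{jK}$. By convexity of relative entropy and stationarity, each block therefore contributes at least $\delta_K$. Letting $m\to\infty$ gives $\delta_K=0$.
\end{proof}

The next two lemmas produce accessible measures. The first treats the free set.

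\begin{lemma}\label{free}
Assume {\rm(D)}. Let $f$ be a local test function and $\mu\in\MS$. Then $\bar f\le\Lambda_0(f)$ $\mu$-almost surely on $\{\w\in\cF_\mu\}$.
\end{lemma}

\begin{proof}
Take $\Lambda_0(f)=0$ and fix $\e\in(0,1)$. For $K\ge r$, the event $B=\{G_K>\e K\}$ lies in $\kS_{(R+1)K}$. By Lemma \ref{paths} we can fix $K\ge\max(r,K_0,1/\e)$ with $\P(B)\le q(\e,R+1)$. Then $b\le2\e K$.

A path from a site $x$ with $|x|\le b$ can be preceded by at most $C_0b$ steps that lead from $0$ to $x$. Hence $G_K(T_x\w)\le G_K(\w)+2C_0b\|f\|$. It follows that along a block which starts in a cube that is not bad, the sum of $f$ is at most $\e K+2C_0b\|f\|$. Along any block the sum is at most $K\|f\|$. Along a gap it is at most $C_fb$, by Lemma \ref{loop}.

Let $m=\lfloor n/K\rfloor$. On the event of Lemma \ref{animal}, every path satisfies
\[
f_n\le(m+1)C_fb+m\big(\e K+2C_0b\|f\|\big)+\e mK\|f\|+K\|f\|.
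\]
For $n\ge K/\e$ the right side is at most $C\e n$, where $C$ does not depend on $\e$ or $K$. Thus $\P\{G_n>C\e n\}\le e^{-\lfloor n/K\rfloor}$ for such $n$.

Put $n(L)=\lfloor(L-r)/R\rfloor$ and $A_L=\{G_{n(L)}>C\e\,n(L)\}\in\kS_L$. There is $c>0$ such that $\P(A_L)\le e^{-2cL}$ for large $L$. Therefore
\[
\mu_0\big(A_L\cap\{D_L\le e^{cL}\}\big)\le e^{-cL},
\]
and $\mu_0$-a.s.\ only finitely many of these events occur. On $\cF_\mu$ we have $D_L\le e^{cL}$ for infinitely many $L$. So $\mu_0$-a.s.\ on $\cF_\mu$ we have $\varliminf_nG_n/n\le C\e$. Since $f_n\le G_n$, this gives $\bar f\le C\e$. Let $\e\to0$.
\end{proof}

The second lemma treats the rest. Paths taken from unrelated environments can be laid out along the sides of a closed polygon in a single environment.

\begin{lemma}\label{glue}
Let $d\ge2$ and assume {\rm(G)}. Let $f$ be a local test function. Suppose that the limits $V$ and $\bar f$ exist at points $(\w^i,z^i)\in\bO$, $1\le i\le k$, with values $V_i$ and $\bar f_i$. If $\lambda_i>0$, $\sum_i\lambda_i=1$ and $\sum_i\lambda_iV_i=0$, then $\sum_i\lambda_i\bar f_i\le\Lambda_0(f)$.
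\end{lemma}

\begin{proof}
Take $\Lambda_0(f)=0$ and fix $\e>0$. For $u_1,\dots,u_k\in\R^d$ put
\[
p_i=u_i+\sum_{j<i}\lambda_jV_j,\qquad c_i(t)=p_i+tV_i\quad(0\le t\le\lambda_i).
\]
Because $d\ge2$, we can choose the $u_i$ so that $|u_i|\le\e$ and $p_i-p_j\notin\R V_j$ for all $i\ne j$. Then, for $i\ne j$, there is at most one $t$ for which $c_i(t)$ lies on the segment $c_j([0,\lambda_j])$.

For large $n$, let piece $i$ be the path that starts at $a_i=\lfloor np_i\rfloor$ and takes the first $n_i=\lfloor\lambda_in\rfloor$ steps of $z^i$. Its position at time $t\le n_i$ is $nc_i(t/n)+o(n)$, uniformly in $t$. Call a time on piece $i$ \emph{clean} if the position at that time is at distance more than $2r+r_0$ from all the other pieces. By the choice of the $u_i$, all but $o(n)$ times are clean.

Let $U_i$ be the set of sites within distance $r$ of the clean positions of piece $i$. The sets $U_i$ are at mutual distances more than $r_0$. Repeated use of (G) gives $\w\in\Omega$ such that $\w_x=\w^i_{x-a_i}$ for all $i$ and all $x\in U_i$.

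The end of piece $i$ is within $2\e n+o(n)$ of the start of piece $i+1$. Join the pieces in order, using a total of at most $2kC_0\e n+o(n)$ further steps. Since $\sum_i\lambda_iV_i=0$, the resulting path ends within $2\e n+o(n)$ of its starting point $a_1$.

Evaluate $f$ along this path in the environment $\w$. At a clean time $t\le n_i-\ell$ of piece $i$, its value is $f(S^t(\w^i,z^i))$. So the sum of $f$ along the path is at least
\[
n\sum_i\lambda_i\bar f_i-2kC_0\e n\|f\|-o(n).
\]
By Lemma \ref{loop}, the same sum is at most $2C_f\e n+o(n)$. Divide by $n$, let $n\to\infty$, and then let $\e\to0$.
\end{proof}

\section{Upper bound}\label{upper}

The following lemma says that rare environments cannot contribute to the net motion of an accessible measure.

\begin{lemma}\label{rare}
Assume {\rm(D)}. Let $M\in\N$, and let $A_K\in\kS_{MK}$ be events such that
\begin{equation}\label{thin}
\P\{T_x\w\in A_K\text{ for some }|x|\le K\}\longrightarrow0\qquad(K\to\infty).
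\end{equation}
Then for all $\mu\in\cA$ and $\theta\in\R^d$,
\[
\theta\cdot v(\mu)\le\varliminf_{K\to\infty}E^\mu\big[(\theta\cdot V)^+;\ \w\notin A_K\big].
\]
\end{lemma}

\begin{proof}
Fix $\e\in(0,1)$. For large $K$, \eqref{thin} and outer regularity give an open set $O\in\kS_{MK}$ containing $A_K$ such that the event
\[
B=\{T_x\w\in O\text{ for some }x\in Q_0\}\in\kS_{(M+1)K}
\]
has probability at most $q(\e,M+1)$. If $T_y\w\in O$, then the cube that contains $y$ is bad.

Write the displacement of a path of $mK$ steps as the sum over its retained blocks and its gaps. A block has displacement at most $RK$, and a gap at most $b$. By Lemma \ref{animal} and the Borel--Cantelli lemma, for $\P$-a.e.\ $\w$, all large $m$, and all paths,
\[
\theta\cdot x_{mK}\le\sum_{j=0}^{m-1}\big(\theta\cdot(x_{(j+1)K}-x_{jK})\big)^+\one\{T_{x_{jK}}\w\notin O\}+|\theta|_1\big(\e mRK+(m+1)b\big).
\]
Let $\nu\in\MS$ with $\nu_0\ll\P$. After division by $mK$ both sides are bounded, and the $\nu$-probability that the inequality fails tends to zero. Integrating and letting $m\to\infty$ gives
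\begin{equation}\label{vel}
\theta\cdot v(\nu)\le E^\nu\big[(\theta\cdot x_K/K)^+;\ \w\notin O\big]+|\theta|_1(R\e+b/K).
\end{equation}
Since $O$ is open, the integrand is upper semicontinuous. So \eqref{vel} passes to weak limits and holds for $\mu$. It remains true when $O$ is replaced by its subset $A_K$. Finally, $x_K/K\to V$ in $L^1(\mu)$ and $b/K\to\e$. Let $K\to\infty$ and then $\e\to0$.
\end{proof}

A ballistic path that meets a set of environments with positive frequency meets it at order $L$ distinct sites while crossing a cube of radius $L$. This improves the natural threshold $L^{-d}$ in \eqref{thin} by a factor of $L$.

\begin{lemma}\label{sharp}
Assume {\rm(D)}. Let $\mu\in\cA$ be ergodic with $v(\mu)\ne0$. If $A_L\in\kS_L$ and $L^{d-1}\P(A_L)\to0$, then $\mu_0(A_L)\to0$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and put
\[
N_L=\#\{x:|x|\le RL,\ T_x\w\in A_L\},\qquad A_L'=\{N_L\ge\eta L\}\in\kS_{(R+1)L}.
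\]
If $T_y\w\in A'_L$ for some $|y|\le L$, then at least $\eta L$ sites $x$ with $|x|\le(R+1)L$ have $T_x\w\in A_L$. By Markov's inequality this has probability at most $C\eta^{-1}L^{d-1}\P(A_L)$, which tends to zero. So Lemma \ref{rare} applies to the events $A'_L$. Take $\theta=v(\mu)$ there. Since $V=v(\mu)\neq0$ almost surely, we obtain $\mu_0(A_L')\to0$.

Let $W=\#\{k\ge0:x_k=0\}$, which is finite $\mu$-a.s.\ because $V\ne0$. For $w\in\N$, a time $k$ satisfies $W\circ S^k\le w$ only if it is one of the last $w$ visits to the site $x_k$. Therefore
\[
\sum_{k=0}^{L-1}\one\{T_{x_k}\w\in A_L\}\le\min(L,wN_L)+\sum_{k=0}^{L-1}\one\{W\circ S^k>w\}.
\]
Take expectations and divide by $L$. By stationarity,
\[
\mu_0(A_L)\le\mu_0(A'_L)+w\eta+\mu\{W>w\}.
\]
Let $L\to\infty$, then $\eta\to0$, and then $w\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{gap}}\label{final}

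Since $\E[D_L]\le1$, we have $\P\{D_L>t\}\le1/t$ for all $t>0$.

\begin{proof}[Proof of Theorem \ref{main}]
Statement (a) means that $\mu\in\cA$, and the last assertion is Theorem \ref{dich}.

(a)$\Rightarrow$(b). The events $A_K=\{D_K>K^{d+1}\}$ satisfy \eqref{thin} by a union bound. Every $\w\notin\cF_\mu$ lies in $A_K$ for all large $K$. So (b) follows from Lemma \ref{rare} and the reverse Fatou lemma.

(b)$\Rightarrow$(c). Consider the set of vectors $E^\mu[\varphi V]$, where $0\le\varphi\le\one\{\w\in\cF_\mu\}$. It is convex, and it is compact because the set of such $\varphi$ is weakly compact in $L^2(\mu)$. Its support function is the right side of (b). Hence it contains $v(\mu)$.

(c)$\Rightarrow$(a). Let $f$ be a local test function with $\Lambda_0(f)=0$. Write
\[
\mu(f)=E^\mu[\varphi\bar f]+E^\mu[(1-\varphi)\bar f].
\]
The first term is nonpositive by Lemma \ref{free}. If $\varphi=1$ a.s., the second term vanishes. Otherwise let $\mu'$ be the probability measure proportional to $(1-\varphi)\mu$. By (c), $E^{\mu'}[V]=0$. The mean of a bounded random vector in $\R^{d+1}$ lies in the convex hull of the values it takes on any set of full measure. So $(0,E^{\mu'}[\bar f])$ is a finite convex combination of values of $(V,\bar f)$ at points where both limits exist. Lemma \ref{glue} gives $E^{\mu'}[\bar f]\le0$. Thus $\mu(f)\le0$, and $\mu\in\cA$ by \eqref{sep}.
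\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
By ergodicity, $V=v(\mu)$ and $\bar f=\mu(f)$ almost surely. If $v(\mu)=0$, Lemma \ref{loop} gives $\mu(f)\le\Lambda_0(f)$ for every test function. Then $\mu\in\cA$ by \eqref{sep}, and Theorem \ref{dich} applies.

Let $v(\mu)\ne0$. If $\mu_0(\cF_\mu)>0$, then Lemma \ref{free} gives $\mu(f)\le\Lambda_0(f)$ for every local test function, so $\mu\in\cA$. Therefore (ii) holds whenever $\mu\notin\cA$.

Suppose that $\mu\in\cA$, so that $\Hq(\mu)=h(\mu)$. If the limit in (i) were positive, there would be $L_i\uparrow\infty$ and $t_i\to\infty$ with $\inf_i\mu_0\{D_{L_i}>t_iL_i^{d-1}\}>0$. Let $A_{L_i}$ be these events, and let $A_L$ be empty for all other $L$. Then $L_i^{d-1}\P(A_{L_i})\le1/t_i$, which contradicts Lemma \ref{sharp}. So (i) holds. The two cases exclude each other because $h$ is finite.
\end{proof}

\appendix
\section{Proof of Lemma \ref{animal}}\label{appA}

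Let $Q_{u_1},\dots,Q_{u_k}$ be the cubes in which the retained blocks start. They are distinct, $k\le m$, and $u_1=0$. Block $j_i$ starts in $Q_{u_i}$ and ends in $Q_{u_{i+1}}$, so $|u_{i+1}-u_i|\le R/\e+1$. Put $a=(2R/\e+3)^d$. There are at most $ma^m\le(2a)^m$ such sequences, and each has at most $2^m$ subsets.

Put $N=(8M/\e+1)^d$. From more than $\e m$ distinct indices $u$ we can select greedily at least $\e m/N$ whose mutual distances are at least $4M/\e$. The corresponding points $bu$ are at mutual distances at least $4MK$. If $C_1q^\alpha\le1$, then (D) bounds the probability that all these cubes are bad by $(C_1q^\alpha)^{\e m/N}$. The conclusion of the lemma therefore fails with probability at most
\[
(4a)^m(C_1q^\alpha)^{\e m/N}.
\]
This is at most $e^{-m}$ when $q$ is small enough. The choice of $q$ does not depend on $K$ or $m$.\qed

\section{Proof of Theorem \ref{line}}\label{appB}

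By Theorem \ref{dich}, we must show that $\mu\in\cA$ if and only if $J_\mu=v(\mu)\P$. The function $\hat g$ is additive along paths, so
\begin{equation}\label{add}
E^\mu[\hat g(\w,x_n)]=nJ_\mu(g)\qquad\text{for all }\mu\in\MS .
\end{equation}
The ergodic theorem gives $\hat g(\w,y)=y\,\E[g]+o(|y|)$ for $\P$-a.e.\ $\w$. If $\mu_0\ll\P$, then \eqref{add} and bounded convergence yield $J_\mu(g)=v(\mu)\E[g]$. For continuous $g$ both sides are continuous in $\mu$. Hence $J_\mu=v(\mu)\P$ on all of $\cA$.

Conversely, suppose that $J_\mu=v(\mu)\P$, and let $f$ be a test function with $\Lambda_0(f)=0$. By \eqref{sep} it suffices to show that $\mu(f)\le0$. Below, $C$ denotes constants that depend only on $f$ and $\cR$. For $a,c\in\Z$ put
\[
\sigma(a,c)=\sup\{f_n(T_a\w,z):\ n\ge0,\ x_n=c-a\}.
\]
This is a Borel function of $\w$. By Lemma \ref{loop} and \eqref{steps}, $|\sigma(a,c)|\le C(|c-a|+1)$. Concatenation of paths gives
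\[
\sigma(a,a')+\sigma(a',c)\le\sigma(a,c)+C\qquad\text{for all }a,a',c.
\]
In particular $\sigma(a,c)+\sigma(c,a)\le C$, and moving either argument by $j$ changes $\sigma$ by at most $C(|j|+1)$. If $a'$ lies between $a$ and $c$, every path from $a$ to $c$ passes within distance $R$ of $a'$. Splitting the path there gives the reverse bound, so that
\begin{equation}\label{near}
|\sigma(a,c)-\sigma(a,a')-\sigma(a',c)|\le C\qquad\text{for $a'$ between $a$ and $c$.}
\end{equation}

We claim that $\E[\sigma(0,K)]\le C$ for every integer $K\ne0$. For $N\ge C_0|K|$, let $\sigma^N(\w)$ be the supremum defining $\sigma(0,K)$, restricted to $n\le N$. Concatenate maximizing paths in the environments $T_{jK}\w$, $0\le j<m$. The result has $n_m$ steps, with $m\le n_m\le Nm$, and
\[
\sum_{j=0}^{m-1}\sigma^N(T_{jK}\w)\le G_{n_m}(\w)+Cm .
\]
By Lemma \ref{paths}, $G_{n_m}/m\to0$ almost surely and boundedly. Taking expectations gives $\E[\sigma^N]\le C$, and the claim follows by monotone convergence.

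Suppose that $v(\mu)\ge0$. Fix $K\in\N$ and put $g=\sigma(0,K)/K$, a bounded Borel function with $\E[g]\le C/K$. For $y\ge0$ we have $\hat g(\w,y)=K^{-1}\sum_{k=0}^{y-1}\sigma(k,k+K)$. Group the terms by the residue of $k$ modulo $K$, and apply \eqref{near} within each group. This gives
\[
|\hat g(\w,y)-\sigma(0,y)|\le C(K+y/K)\qquad(y\ge0).
\]
For $y<0$ we use $\hat g(\w,y)=-\hat g(T_y\w,-y)$ and $\sigma(0,y)\le-\sigma(y,0)+C$. In both cases,
\[
\sigma(0,y)\le\hat g(\w,y)+C(K+|y|/K).
\]
Since $f_n\le\sigma(0,x_n)$ and $|x_n|\le Rn$, identity \eqref{add} yields
\[
\mu(f)\le J_\mu(g)+\frac CK=v(\mu)\E[g]+\frac CK\le\frac {C'}K ,
\]
with $C'$ independent of $K$. Let $K\to\infty$. The case $v(\mu)<0$ is symmetric, with $g=-\sigma(K,0)/K$.\qed

\end{document}
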